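\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\MR}{\mathit{MR}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hil}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Non-Autonomous Maximal Regularity for Forms\\ of Strongly Bounded $\Phi$-Variation}
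\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V\hookrightarrow H$ be Hilbert spaces and let $\A(t)\colon V\to V'$ be given by a bounded, coercive, symmetric form. Dier proved that the problem
\[
u'(t)+\A(t)u(t)=f(t),\quad u(0)=u_0
\]
has maximal regularity in $H$ if $\A$ has bounded variation in the operator norm. We show that it suffices that each orbit $t\mapsto\A(t)v$ has bounded variation, or just bounded $p$-variation with $p<2$. Solutions are then continuous and of bounded $2$-variation in $V$. More generally, we determine all convex $\Phi$ for which bounded $\Phi$-variation of the orbits implies maximal regularity. For $\Phi(s)=s^2\abs{\log s}^\beta$ this is the case if and only if $\beta>4$. Bounded variation in the weak operator topology is not sufficient, and neither is monotone growth of the form. The positive result extends to non-symmetric elliptic operators with complex coefficients.
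\end{abstract}

\section{Introduction}
This article determines how much variation in time a symmetric form may have, in the strong operator topology, without losing maximal regularity. Let $V,H$ be separable Hilbert spaces over $\K=\R$ or $\C$ with a continuous, dense embedding $V\hookrightarrow H$, and let $V'$ be the antidual of $V$. A \emph{non-autonomous form} is a map $\fra\colon[0,T]\times V\times V\to\K$ which is measurable in the first variable and sesquilinear in the others. It is \emph{bounded} and \emph{coercive} if, for some $M,\alpha>0$,
\[
\abs{\fra(t,v,w)}\le M\norm v_V\norm w_V,\qquad \Re\fra(t,v,v)\ge\alpha\norm v_V^2
\]
for all $t,v,w$. We define $\A(t)\in\L(V,V')$ by $\langle\A(t)v,w\rangle=\fra(t,v,w)$. For such forms the starting point is Lions' theorem \cite[p.~513]{DL92}.

\begin{theorem}\label{thm:Lions}
The map $u\mapsto(u'+\A u,u(0))$ is an isomorphism from $L^2(0,T;V)\cap H^1(0,T;V')$ onto $L^2(0,T;V')\times H$. This remains true for $T=\infty$.
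\end{theorem}

The form has \emph{maximal regularity in $H$} if the solution with data $f\in L^2(0,T;H)$ and $u_0=0$ always belongs to
\[
\MR_\fra(H):=\{u\in L^2(0,T;V)\cap H^1(0,T;H):\A u\in L^2(0,T;H)\}.
\]
Dier \cite{Die15} proved this for symmetric forms with $\norm{\A(t)-\A(s)}\le g(t)-g(s)$ for $s\le t$, where $g$ is bounded and non-decreasing. He also showed that every $u_0\in V$ is admissible and that $\MR_\fra(H)\hookrightarrow C([0,T];V)$.

We test the time dependence on one vector at a time. A \emph{gauge} is a convex, strictly increasing function $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. We say that $\fra$ has \emph{strongly bounded $\Phi$-variation} if for each $v\in V$ there is $\lambda>0$ with
\[
\sum_k\Phi\big(\norm{\A(t_k)v-\A(t_{k-1})v}_{V'}/\lambda\big)\le1\qquad(0\le t_0<\dots<t_n\le T).
\]
Our main result is the following. \emph{All bounded, coercive, symmetric forms of strongly bounded $\Phi$-variation have maximal regularity in $H$ if and only if}
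\begin{equation}\label{eq:cond}
\sum_{0\le l\le j<\infty}\ \min_{l\le m\le j}\,2^{m/2}\Phi^{-1}(2^{-m})<\infty .
\end{equation}
\emph{In that case all conclusions of Dier's theorem hold, and solutions have bounded $2$-variation in $V$} (Theorems~\ref{thm:main} and~\ref{thm:sharp}). If $\Phi(s)/s^2$ is non-increasing, the minimum is attained at $m=j$, and \eqref{eq:cond} becomes
\[
\int_0^1\Phi^{-1}(r)\,r^{-3/2}\log(1/r)\d r<\infty .
\]
Thus $\Phi(s)=s^p$ is allowed exactly for $1\le p<2$, and a gauge equal to $s^2\abs{\log s}^\beta$ near $0$ exactly for $\beta>4$. The strong topology cannot be replaced by the weak one: maximal regularity can fail even if each $\fra(\cdot,v,v)$ is continuous and non-decreasing (Theorem~\ref{thm:weak}).

The change of topology matters for divergence form operators. Their coefficients need only have bounded variation in time at each point of space, with a uniform bound, together with a logarithmic modulus of continuity after a time change (Proposition~\ref{prop:pointwise}). Such forms may have infinite $q$-variation in norm for every $q<\infty$, and no H\"older or fractional Sobolev regularity in norm. Where Kato's square root estimate is available, the coefficients may be complex and non-symmetric (Theorem~\ref{thm:complex}).

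Let us compare this with earlier work; see also the survey \cite{ADF17}. Closest to our subject are \cite{Die15}, the approximation by step forms of El-Mennaoui and Laasri \cite{EL16}, and Fackler's extension \cite{Fac17b} to non-symmetric elliptic operators with coefficients in $BV([0,T];L^\infty)$. Other sufficient conditions, all in the operator norm, are H\"older continuity of order greater than $\frac12$ \cite{OS10}, a Dini condition \cite{HO15}, $H^s$-regularity with $s>\frac12$ \cite{DZ17}, and $H^{1/2}$-regularity with additional hypotheses \cite{AO19}. Auscher and Egert \cite{AE16} treat elliptic operators under a condition which is pointwise in space and implies $\frac12$-H\"older continuity in time. This continuity alone does not suffice \cite{Fac17a,Nie26}, so failure for $\Phi(s)=s^2$ was known. For abstract non-symmetric forms a single jump can destroy maximal regularity (Dier's example, see \cite[Section~5]{ADF17}). We do not recover the borderline results of \cite{HO15,AO19,AE16}, and our counterexamples are not differential operators.

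Section~2 introduces a modulus of variation. Section~3 contains the two basic estimates, from which we derive well-posedness in Section~4 and a perturbation result in Section~5. The counterexamples are constructed in Section~6. Section~7 treats elliptic operators.

\section{Non-autonomous forms}
All forms below are bounded. We abbreviate $\fra(t,v)=\fra(t,v,v)$. The space $\MR_\fra(H)$ is a Hilbert space for $\norm u_{\MR}^2=\norm{u'}_2^2+\norm{\A u}_2^2$, where $\norm\cdot_2$ is the $L^2$-norm with values in $H$. Its elements are identified with their representatives in $C([0,T];H)$. We use the same notation on other intervals.

Let $G$ map a subset of $\R$ into a Hilbert space. We denote by $[G]_\Phi$ the infimum of all $\lambda>0$ such that $\sum_k\Phi(\norm{G(t_k)-G(t_{k-1})}/\lambda)\le1$ whenever $t_0<\dots<t_n$. This is a seminorm, possibly infinite. It is lower semicontinuous under pointwise weak convergence and does not increase under monotone changes of variable. We write $[G]_2$ if $\Phi(s)=s^2$, and
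\[
\tn G:=\max\{\sup\nolimits_t\norm{G(t)},\,[G]_2\}.
\]
For $V$-valued functions and finite sequences these quantities refer to $\norm\cdot_V$.

Adapting the modulus of variation of Chanturiya \cite{Cha74}, we set
\[
\nu_\fra(n):=\sup\Big\{\sum_{k=1}^n\norm{(\A(t_k)-\A(t_{k-1}))v}_{V'}:\norm v_V\le1,\ t_0\le\dots\le t_n\Big\}.
\]
For a non-negative sequence $\nu$ we put
\[
S(\nu):=\sum_{0\le l\le j<\infty}\ \min_{l\le m\le j}2^{-m/2}\nu(2^m),\qquad S_\fra:=S(\nu_\fra).
\]
Note that $\norm{\A(t)-\A(s)}\le\nu_\fra(1)\le S_\fra$. The next three lemmas and Proposition~\ref{prop:young} use neither $H$, nor coercivity, nor separability.

\begin{lemma}\label{lem:ubp}
If $\fra$ has strongly bounded $\Phi$-variation and \eqref{eq:cond} holds, then $S_\fra<\infty$.
\end{lemma}
\begin{proof}
For fixed $v$, Jensen's inequality bounds the sums in the definition of $\nu_\fra(n)$ by $[\A(\cdot)v]_\Phi\, n\Phi^{-1}(1/n)$. These sums are continuous seminorms in $v$. By the uniform boundedness principle, $\nu_\fra(n)\le Cn\Phi^{-1}(1/n)$ for all $n$.
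\end{proof}

\begin{lemma}\label{lem:signs}
Let $t_0\le\dots\le t_n$, and let $z_1,\dots,z_n$ belong to $\{v_1,\dots,v_m\}\subset V$. Then
\[
\sum_{k=1}^n\norm{(\A(t_k)-\A(t_{k-1}))z_k}_{V'}\le\nu_\fra(n)\Big(\sum_{l=1}^m\norm{v_l}_V^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\xi=\sum_l\varepsilon_lv_l$ with independent random signs. Since $v_l=\mathbb E(\varepsilon_l\xi)$, we have $\norm{Dv_l}\le\mathbb E\norm{D\xi}$ for every linear map $D$. Hence the left side is at most $\nu_\fra(n)\,\mathbb E\norm\xi_V\le\nu_\fra(n)(\mathbb E\norm\xi_V^2)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose $S_\fra<\infty$. Then $\A$ has one-sided limits in $\L(V,V')$ at every point. For each $\sigma>0$ there is a finite partition of $[0,T]$ such that the restriction $\frb$ of $\fra$ to any of its intervals, redefined at the endpoints by the limits from inside, satisfies $S_\frb\le\sigma$.
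\end{lemma}
\begin{proof}
The terms with $l=j$ show that $2^{-j/2}\nu_\fra(2^j)\to0$. If a one-sided limit did not exist, there would be $\eta>0$ and a monotone sequence with $\norm{\A(t_k)-\A(t_{k-1})}>\eta$ for all $k$. Lemma~\ref{lem:signs} would give $n\eta\le\sqrt n\,\nu_\fra(n)$ for all $n$, a contradiction.

By compactness, for each $\eta>0$ there is a finite partition such that $\A$ oscillates by at most $\eta$ on each open subinterval. There $\nu_\frb(n)\le\min\{\nu_\fra(n),\eta n\}$. The value of $S$ on this majorant tends to $0$ with $\eta$, by dominated convergence.
\end{proof}

\section{A Young inequality and an energy estimate}
In this section $\fra$ is symmetric. The first estimate is a strong-topology version of Young's inequality for Stieltjes sums \cite{You36}. The decomposition at the start of its proof is standard for functions of bounded $2$-variation; see \cite{HHK09}.

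\begin{proposition}\label{prop:young}
Let $t_0\le\dots\le t_N$ and $z,w\in V^N$. Then
\[
\Lambda(z,w):=\sum_{k=1}^N\langle(\A(t_k)-\A(t_{k-1}))z_k,w_k\rangle
\]
satisfies $\abs{\Lambda(z,w)}\le102\,S_\fra\,\tn z\,\tn w$.
\end{proposition}
\begin{proof}
Assume $\tn z=\tn w=1$. A \emph{run} of a sequence is a maximal block of consecutive indices on which it is constant. Fix $j\ge0$. Let $k_1=1$, and let $k_{i+1}$ be the first $k>k_i$ with $\norm{z_k-z_{k_i}}_V>2^{-j/2}$. There are at most $2^j$ such indices. Put $z^j_k=z_{k_i}$, where $k_i$ is the last of them not exceeding $k$. Then $\norm{z_k-z_k^j}_V\le2^{-j/2}$, and $z^j=z$ for large $j$. With $z^{-1}=0$ and $d^j=z^j-z^{j-1}$ we get a finite sum $z=\sum_jd^j$, where $d^j$ has at most $2^{j+1}$ runs and $\norm{d^j_k}_V\le3\cdot2^{-j/2}$. Decompose $w=\sum_je^j$ in the same way.

Let $i\le j$ and $j-i\le m\le j$. The pair $(d^i,e^j)$ has at most $2^{j+2}$ runs, and on each of them the sum $\Lambda(d^i,e^j)$ telescopes to one increment of $\A$. Collect consecutive runs into at most $2^{j+2-m}$ groups of at most $2^m$ runs. If $d^i$ takes $n_\gamma$ values on the group $\gamma$, then $\sum_\gamma n_\gamma\le2^{i+1}+2^{j+2-m}\le2^{i+3}$. Lemma~\ref{lem:signs}, applied to each group, and the Cauchy--Schwarz inequality give
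\[
\abs{\Lambda(d^i,e^j)}\le9\cdot2^{-(i+j)/2}\nu_\fra(2^m)\sum_\gamma n_\gamma^{1/2}\le9\sqrt{32}\;2^{-m/2}\nu_\fra(2^m).
\]
Minimizing over $m$ and summing over $i\le j$ yields at most $51S_\fra$. Since $\Lambda(d^i,e^j)=\overline{\Lambda(e^j,d^i)}$, the terms with $i>j$ obey the same bound.
\end{proof}

We call $\fra$ a \emph{step form} on $[p,q]$ if there are $p=\tau_0<\dots<\tau_N<q$ such that $\fra$ is constant on each $[\tau_{k-1},\tau_k)$ and on $[\tau_N,q]$. Let $\fra$ be a coercive step form, $f\in L^2(p,q;H)$ and $u_0\in V$. By the classical theory for self-adjoint operators, applied on each step, the solution of $u'+\A u=f$, $u(p)=u_0$ lies in $\MR_\fra(H)\cap C([p,q];V)$, and $E(t):=\fra(t,u(t))$ satisfies
\begin{equation}\label{eq:energy}
E(t)-E(s)=2\Re\int_s^t(\A u|u')_H\d r+\Lambda(u,\1_{(s,t]}u)\qquad(s<t).
\end{equation}
Here $\Lambda$ is formed with the points $\tau_k$, and its arguments are evaluated at $\tau_1,\dots,\tau_N$.

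\begin{proposition}\label{prop:step}
In this situation let $S_\fra\le\sigma\le\alpha/4000$. Then
\begin{equation}\label{eq:loc}
\tn u^2\le c\big(\norm f_2^2+\norm{u_0}_V^2\big),\qquad
\norm u_{\MR}^2\le(1+c\sigma)\norm f_2^2+c\norm{u_0}_V^2,
\end{equation}
where $c$ depends only on $\alpha$ and $M$.
\end{proposition}
\begin{proof}
Let $p\le s<t\le q$. Choose $r\in(s,t)$ with $\A(r)u(r)\in H$ and $(t-s)\norm{\A(r)u(r)}_H^2\le\int_s^t\norm{\A u}_H^2$. For $v\in V$,
\[
\fra(r,v-u(r))=\fra(r,v)-E(r)-2\Re(\A(r)u(r)|v-u(r))_H.
\]
Set $\theta=-1$ and $\tilde u=u(s)$ on $(s,r]$, and $\theta=1$ and $\tilde u=u(t)$ on $(r,t]$. Put $z=u+\tilde u$ and $w=\theta(u-\tilde u)$. We add the above identities for $v=u(s)$ and $v=u(t)$. Using \eqref{eq:energy} and the relation $\Re\langle D(x+y),x-y\rangle=\langle Dx,x\rangle-\langle Dy,y\rangle$ for symmetric $D$, we obtain
\begin{multline*}
\fra(r,u(s)-u(r))+\fra(r,u(t)-u(r))\\
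=\Re\Lambda(z,\1_{(s,t]}w)+2\Re\int_s^t\theta\,(\A u-\A(r)u(r)|u')_H .
\end{multline*}
By the choice of $r$ it follows that
\begin{equation}\label{eq:incr}
\tfrac\alpha2\norm{u(t)-u(s)}_V^2\le\Re\Lambda(z,\1_{(s,t]}w)+2\int_s^t\big(\norm{\A u}_H^2+\norm{u'}_H^2\big).
\end{equation}
For a constant form the term $\Lambda$ is absent. Applying this case on the closure of each step shows that $\tn u<\infty$.

Now take any partition of $[p,q]$ and define $\tilde u,z,w$ as above on each of its intervals, with $\tilde u(p)=u(p)$ and $w(p)=0$. As $\tilde u$ arises from $u$ by a monotone change of variable, $\tn z\le2\tn u$. On each piece $I$ of the form $(s,r]$ or $(r,t]$, both $\sup_I\norm w_V$ and $[w|_I]_2$ are at most $\rho_I:=[u|_{\bar I}]_2$, and $\sum_I\rho_I^2\le[u]_2^2$. An increasing sequence of times enters and leaves each piece at most once. Hence $[w]_2^2\le5[u]_2^2$ and $\tn w\le3\tn u$. Summing \eqref{eq:incr} and using Proposition~\ref{prop:young} gives
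\[
\alpha[u]_2^2\le1224\,\sigma\tn u^2+4\norm u_{\MR}^2 .
\]
Since $\tn{\1_{(p,t]}u}\le2\tn u$, identity \eqref{eq:energy} also gives
\begin{align*}
\alpha\norm{u(t)}_V^2&\le M\norm{u_0}_V^2+\norm u_{\MR}^2+204\,\sigma\tn u^2,\\
\norm u_{\MR}^2&=\norm f_2^2-2\Re\int_p^q(\A u|u')_H\le\norm f_2^2+M\norm{u_0}_V^2+102\,\sigma\tn u^2 .
\end{align*}
Together, $\alpha\tn u^2\le4\norm f_2^2+5M\norm{u_0}_V^2+1632\,\sigma\tn u^2$. The last term can be absorbed, and both estimates follow.
\end{proof}

\section{Well-posedness with maximal regularity}

\begin{theorem}\label{thm:main}
Let $\fra$ be a bounded, coercive, symmetric form. Suppose that $\fra$ has strongly bounded $\Phi$-variation for a gauge satisfying \eqref{eq:cond}, or more generally that $S_\fra<\infty$. Then for all $f\in L^2(0,T;H)$ and $u_0\in V$ the problem
\[
u'+\A u=f,\qquad u(0)=u_0
\]
has exactly one solution in $\MR_\fra(H)$. Moreover, $\MR_\fra(H)\hookrightarrow C([0,T];V)$, and there is $C$ such that $\tn u\le C\norm u_{\MR}$ for all $u\in\MR_\fra(H)$.
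\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ubp} we have $S_\fra<\infty$. Uniqueness is part of Theorem~\ref{thm:Lions}.

First let $S_\fra\le\sigma\le\alpha/4000$. Divide $[0,T]$ into $n$ equal intervals and let $\fra_n$ be the step form which takes on each of them the value of $\fra$ at the left endpoint. Then $\nu_{\fra_n}\le\nu_\fra$. By Lemma~\ref{lem:local}, $\A$ has only countably many discontinuities, so $\A_n(t)\to\A(t)$ in norm for almost every $t$. The solutions $u_n$ for $\fra_n$ satisfy \eqref{eq:loc}. Along a subsequence, $u_n\rightharpoonup u$ in $L^2(0,T;V)\cap H^1(0,T;H)$. For every $t$ the sequence $u_n(t)$ is bounded in $V$ and converges weakly to $u(t)$ in $H$, hence also in $V$. By dominated convergence, $(\A_n-\A)u_n\to0$ in $L^2(0,T;V')$. Therefore $u$ solves the problem, and $\A_nu_n=f-u_n'\rightharpoonup\A u$ in $L^2(0,T;H)$. By lower semicontinuity, \eqref{eq:loc} holds for $u$.

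Since $[u]_2<\infty$, the function $u$ has one-sided limits in $V$ everywhere. They coincide with the values of $u$, because $u$ is continuous in $H$. Thus $u\in C([0,T];V)$.

In the general case we solve successively on the intervals provided by Lemma~\ref{lem:local}. This yields a solution in $\MR_\fra(H)\cap C([0,T];V)$ with $\tn u<\infty$.

Finally, let $u\in\MR_\fra(H)$ be arbitrary and choose $s\in(0,T)$ with $u(s)\in V$. We apply the result just proved to $u$ on $[s,T]$, and to $u(s-\cdot)$ and the form $\fra(s-\cdot)$ on $[0,s]$. Both functions solve equations with right-hand sides in $L^2(H)$. Hence $u\in C([0,T];V)$ and $\tn u<\infty$. The closed graph theorem gives the estimate.
\end{proof}

\section{A perturbation result}
The next theorem extends \cite[Corollary~5.2]{Die15}. As there, we use the method of continuity.

\begin{theorem}\label{thm:pert}
Let $\fra$ be as in Theorem~\ref{thm:main}. Let $B\colon[0,T]\to\L(H)$ and $P\colon[0,T]\to\L(V,H)$ be strongly measurable with
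\[
\norm{B(t)}\le\beta_1,\qquad\Re(B(t)x|x)_H\ge\beta_0\norm x_H^2,\qquad\norm{P(t)}^2\le h(t),
\]
where $\beta_0>0$ and $h\in L^1(0,T)$. Then for all $f\in L^2(0,T;H)$ and $u_0\in V$ there is exactly one $u\in\MR_\fra(H)$ with $u'+B\A u+Pu=f$ and $u(0)=u_0$. It depends continuously on the data.
\end{theorem}
\begin{proof}
We may assume $\beta_0\le1\le\beta_1$. Then $1-\lambda+\lambda B$ and $\lambda P$ satisfy the same hypotheses for $0\le\lambda\le1$. By Theorem~\ref{thm:main} and the method of continuity \cite[Theorem~5.2]{GT01}, it suffices to prove $\norm u_{\MR}\le C(\norm f_2+\norm{u(0)}_V)$ for $u\in\MR_\fra(H)$ and $f:=u'+B\A u+Pu$, with $C$ depending only on $\fra,\beta_0,\beta_1,h$.

Let $\sigma\le\alpha/4000$. Refine the partition of Lemma~\ref{lem:local} so that $\int_p^qh\le\sigma$ on each of its intervals $[p,q]$, and work on one of them. The previous proof shows that \eqref{eq:loc} holds with $u'+\A u$ in place of $f$. Hence
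\[
\tn u^2\le2c\norm u_{\MR}^2+c\norm{u(p)}_V^2,\qquad
-2\Re\int_p^q(u'|\A u)_H\le2c\sigma\norm u_{\MR}^2+c\norm{u(p)}_V^2 .
\]
Let $g=f-Pu$. Testing $u'+B\A u=g$ with $2\A u$ gives
\[
\beta_0\norm{\A u}_2^2\le\beta_0^{-1}\norm g_2^2+2c\sigma\norm u_{\MR}^2+c\norm{u(p)}_V^2.
\]
Moreover, $\norm{u'}_2\le\norm g_2+\beta_1\norm{\A u}_2$ and $\norm g_2^2\le2\norm f_2^2+2\sigma\tn u^2$. If $\sigma$ is small in terms of $c,\beta_0,\beta_1$, we conclude that $\norm u_{\MR}+\tn u\le C(\norm f_2+\norm{u(p)}_V)$ on $[p,q]$. Iteration over the partition finishes the proof.
\end{proof}

\section{Optimality}
In this section $T=1$ and $\K=\R$. The general case follows by scaling and complexification.

\begin{theorem}\label{thm:sharp}
Let $\Phi$ be any gauge for which \eqref{eq:cond} fails. Then there are spaces $V,H$ and a bounded, coercive, symmetric, norm continuous form of strongly bounded $\Phi$-variation without maximal regularity in $H$.
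\end{theorem}

\begin{theorem}\label{thm:weak}
There is a bounded, coercive, symmetric form without maximal regularity in $H$ such that $\fra(\cdot,v,v)$ is continuous and non-decreasing for every $v\in V$. In particular, all functions $\fra(\cdot,v,w)$ have bounded variation.
\end{theorem}

We first reduce both statements to linear algebra. A \emph{system} consists of a finite-dimensional Hilbert space $W$, subspaces $W=F_1\supset\dots\supset F_N$, coercive symmetric forms $\frb_1,\dots,\frb_N$ on $W$, and vectors $v_k\in F_k$ with $\sum_k\norm{v_k}^2=1$. Let $\Pi_k$ be the $\frb_k$-orthogonal projection with kernel $F_k$, and set
\[
z_0=0,\qquad z_k=\Pi_kz_{k-1}+v_k .
\]
We call $\norm{z_N}$ the \emph{gain} of the system.

\begin{lemma}\label{lem:real}
Consider a sequence of systems with common constants $\alpha,M$ and unbounded gains, and let $V$ be the Hilbert sum of their spaces. Then there are $H$ and a form $\fra$ on $V$ without maximal regularity in $H$, which is the direct sum of forms
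\begin{equation}\label{eq:avg}
t\mapsto\frac1h\int_t^{t+h}\frb_{k(s)}\d s .
\end{equation}
Here $h>0$ and the non-decreasing map $k\colon[0,\infty)\to\{1,\dots,N\}$ depend on the system.
\end{lemma}
\begin{proof}
Consider one system and a large number $R$. Let $P_k$ be the orthogonal projection onto $F_k\ominus F_{k+1}$, where $F_{N+1}=\{0\}$. Put $\norm v_H^2=\sum_kR^{-2k}\norm{P_kv}^2$ and $\ell_k=R^{1-2k}$. Let $A_k$ be the self-adjoint operator of $\frb_k$ with respect to $\norm\cdot_H$. For $v\in F_k$ the spectral theorem gives
\[
\frb_k(e^{-\ell_kA_k}v)\le\ell_k^{-1}\norm v_H^2\le R^{-1}\norm v^2.
\]
For $v$ in the range of $\Pi_k$ we have $\abs{\frb_k(v,w)}=\abs{\frb_k(v,\sum_{i<k}P_iw)}\le MR^{k-1}\norm v\norm w_H$. Hence
\[
\frb_k(v-e^{-\ell_kA_k}v)\le\ell_k\norm{A_kv}_H^2\le M^2R^{-1}\norm v^2 .
\]
Thus $e^{-\ell_kA_k}\to\Pi_k$ in $\L(W)$ as $R\to\infty$.

Let $\tau_k=\ell_1+\dots+\ell_k$, so that $\tau_N\le\frac12$ for large $R$. On $[\tau_{k-1},\tau_k)$ use the form $\frb_k$ and the force $f(t)=2A_ke^{-(\tau_k-t)A_k}v_k$. For $t\ge\tau_N$ use $\frb_N$ and $f=0$. Then $\norm f_2^2\le2\sum_k\frb_k(v_k)\le2M$. The solution with $u(0)=0$ satisfies
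\[
u(\tau_k)=e^{-\ell_kA_k}u(\tau_{k-1})+(1-e^{-2\ell_kA_k})v_k ,
\]
so $u(\tau_N)\to z_N$. Also $\frb_N(u(1))\le2\norm{u(\tau_N)}_H^2\to0$. Therefore
\[
2\int_{\tau_N}^1\norm{u'}_H^2=\frb_N(u(\tau_N))-\frb_N(u(1))\to\frb_N(z_N).
\]
Fix $R$ with $\norm{u'}_2^2\ge\frac\alpha3\norm{z_N}^2$. As $W$ is finite-dimensional, the solutions for the forms \eqref{eq:avg} converge to $u$ in $H^1$ as $h\to0$. Fix $h$ such that the same bound holds with $\frac\alpha4$.

Let $H$ be the Hilbert sum of the spaces with these new norms, and let $\fra$ be the direct sum of the forms. If $\fra$ had maximal regularity, then $f\mapsto u'$ would be bounded on $L^2(0,1;H)$ by the closed graph theorem. This is impossible, since the gains are unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $W=\R^N$, $F_k=\operatorname{span}\{e_k,\dots,e_N\}$, $v_1=e_1$, $v_k=0$ for $k>1$, and
\[
\frb_k(x)=\norm x^2+\sum_{i=2}^k(x_i-2x_{i-1})^2 .
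\]
These forms increase with $k$, and we may take $\alpha=1$, $M=10$. The projection $\Pi_k$ minimizes $\frb_k$ over $x_k,\dots,x_N$. For $k\ge2$ this gives $x_k=x_{k-1}$ and $x_i=0$ for $i>k$. So $z_k=e_1+\dots+e_k$, and the gain is $\sqrt N$. For the form from Lemma~\ref{lem:real}, each $\fra(\cdot,v,v)$ is a uniformly convergent sum of continuous non-decreasing functions.
\end{proof}

For Theorem~\ref{thm:sharp} we need two more lemmas. In the rest of this section $C$ denotes absolute constants. For integers $0\le a\le b$ and $r>0$ let
\[
\omega_{a,b}(r):=\min\{2^{b/2}r,\ r^{1/2},\ 2^{-a/2}\}.
\]

\begin{lemma}\label{lem:weights}
Suppose that \eqref{eq:cond} fails, and let $L,\kappa>0$ and $a_0\in\N$. Then there are finitely many integers $b_i\ge a_i\ge a_0$ and weights $\lambda_i\ge0$, $i\ge1$, with
\[
\sum_i\lambda_i(b_i-a_i+1)^2=L,\qquad\sum_i\lambda_i\,\omega_{a_i,b_i}(r)\le\kappa\,\Phi^{-1}(r)\quad(r>0).
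\]
\end{lemma}
\begin{proof}
Put $\epsilon_m=2^{m/2}\Phi^{-1}(2^{-m})$. Then $2^{m/2}\epsilon_m$ is non-decreasing, by concavity of $\Phi^{-1}$, and $2^{-m/2}\epsilon_m$ is non-increasing. The terms of \eqref{eq:cond} are non-decreasing in $l$, so the part of the series with $l\ge a_0$ diverges.

Fix $b_0\ge a_0$. Let $\mathcal I$ be the family of all maximal integer intervals of the sets $\{m\in[a_0,b_0]:\epsilon_m\ge\lambda\}$, $\lambda>0$. Any two of them are nested or disjoint. Let $\lambda_I$ be the measure of the set of levels $\lambda$ at which $I$ occurs. Then
\[
\sum_{I\supset[l,j]}\lambda_I=\min_{l\le m\le j}\epsilon_m\qquad(a_0\le l\le j\le b_0).
\]
Summing over $l,j$ shows that $\sum_I\lambda_I(\#I)^2\to\infty$ as $b_0\to\infty$. For $I=[a,b]$ with $\#I=n$, put $a'=a+\lfloor n/3\rfloor$ and $b'=b-\lfloor n/3\rfloor$, so that $b'-a'+1\ge n/3$. We claim that
\begin{equation}\label{eq:claim}
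\sum_I\lambda_I\,\omega_{a',b'}(r)\le C\Phi^{-1}(r)\qquad(r>0).
\end{equation}
The lemma follows from this by taking $b_0$ large and scaling the weights.

The left side of \eqref{eq:claim} is concave, non-decreasing and constant for $r\ge1$. So it suffices to consider $r=2^{-m}$, $m\ge0$. The intervals containing $m$ contribute at most $\epsilon_mr^{1/2}=\Phi^{-1}(r)$.

An interval with $b<m$ contributes at most $C2^{-n/6}\,2^{b/2}\epsilon_b\,r$. The intervals with a given $n$ are disjoint, and $\epsilon_{a-1}<\epsilon_a$ whenever $a>a_0$. Hence $2^{b/2}\epsilon_b$ grows at least by the factor $\sqrt2$ from one of them to the next, and it is at most $2^{m/2}\epsilon_m$. Summing over these intervals and then over $n$ gives at most $C2^{m/2}\epsilon_mr=C\Phi^{-1}(r)$.

An interval with $a>m$ contributes at most $C2^{-n/6}\,2^{-a/2}\epsilon_a$. We have $\epsilon_{b+1}<\epsilon_b$ whenever $b<b_0$. So for given $n$ the numbers $2^{-a/2}\epsilon_a\le\Phi^{-1}(r)$ decrease at least by the factor $\sqrt2$ from one interval to the next. This proves \eqref{eq:claim}.
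\end{proof}

Let $\psi(r)=\max\{1-\abs r,0\}$, $\psi_{j,t}(r)=\psi(2^j(r-t))$ and $e_{j,t}=2^{j/2}\psi_{j,t}$. On $L^2(\R)$ define
\[
D_{a,b}(t)z:=2^{-a/2}\sum_{j=a}^b(z|e_{j-a,t})\,e_{j,t}.
\]
We write $z^*$ for the uncentred Hardy--Littlewood maximal function of $z$. Recall that $\norm{z^*}_{L^2}\le C\norm z_{L^2}$.

\begin{lemma}\label{lem:bump}
Let $D$ be $D_{a,b}$ or its adjoint. Then $\norm{D(t)}\le6\cdot2^{-a/2}$. If $\norm z_{L^2}\le1$, $s<t$ and $\mu=\int_s^t(1+(z^*)^2)$, then
\[
\norm{(D(t)-D(s))z}_{L^2}\le C\omega_{a,b}(\mu).
\]
\end{lemma}
\begin{proof}
Since $0\le(e_{j,t}|e_{l,t})\le2^{-\abs{j-l}/2}$, Schur's test gives
\begin{equation}\label{eq:bessel}
\Big\|\sum_j\theta_je_{j,t}\Big\|_{L^2}^2\le6\sum_j\abs{\theta_j}^2 .
\end{equation}
This inequality and its dual yield the bound for $\norm{D(t)}$.

Write $D(\tau)z=\sum_{j=a}^b\theta_j(\tau)e_{j',\tau}$ with $\theta_j(\tau)=2^{-a/2}(z|e_{j'',\tau})$, where $(j',j'')$ is $(j,j-a)$ or $(j-a,j)$. In both cases
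\[
\abs{\theta_j(\tau)}\le2^{1-j/2}z^*(r)\quad(\abs{r-\tau}\le2^{-j}),\qquad\abs{\theta_j'(\tau)}\le2^{1+j/2}z^*(\tau).
\]
Also $\norm{e_{j',\tau}}_{L^2}\le1$ and $\norm{\partial_\tau e_{j',\tau}}_{L^2}\le\sqrt2\,2^j$. So the $j$th summand has derivative of norm at most $5\cdot2^{j/2}z^*(\tau)$, and its increment is at most $5\cdot2^{j/2}(t-s)^{1/2}\mu^{1/2}$. Summing over $j\le b$ and using $t-s\le\mu$ gives the bound $C2^{b/2}\mu$.

The same estimate shows that the indices with $2^{-j}>t-s$ contribute at most $C\mu^{1/2}$. For the remaining indices and $\tau\in\{s,t\}$, the sets $\{r\in[s,t]:2^{-j-1}<\abs{r-\tau}\le2^{-j}\}$ are disjoint and have measure $2^{-j-1}$. Hence the sum of $\abs{\theta_j(\tau)}^2$ over these indices is at most $8\mu$, and \eqref{eq:bessel} completes the proof.
\end{proof}

The last ingredient is the logarithmic singularity of the Hilbert transform of an indicator function. The same effect underlies Menshov's classical example of a divergent orthogonal series.

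\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For each $L\in\N$ we construct a system. Put $\kappa=2^{-L}/(12\Phi^{-1}(1))$; the integer $a_0$ will be chosen below. With the data of Lemma~\ref{lem:weights}, let $D=\sum_i\lambda_iD_{a_i,b_i}$. By Lemma~\ref{lem:bump} we have $\norm{D(t)}\le2^{-L-1}$, and for $\norm z_{L^2}\le1$
\[
\Phi\Big(\frac{\norm{(D(t)-D(s))z}_{L^2}}{C\kappa}\Big)\le\int_s^t\big(1+(z^*)^2\big).
\]
The same holds for $D^*$. By the maximal inequality and convexity of $\Phi$, on $[0,1]$ we get
\begin{equation}\label{eq:Dvar}
[D(\cdot)z]_\Phi+[D(\cdot)^*z]_\Phi\le C\kappa\norm z_{L^2}.
\end{equation}

Let $\Hil$ be the Hilbert transform, which is unitary on $L^2(\R)$ with $\Hil^*=-\Hil$. The function
\[
\chi(r):=\Hil\psi(r)=\frac1\pi\int_0^\infty\frac{\psi(r-s)-\psi(r+s)}s\d s
\]
is odd, is positive for $r>0$, and satisfies $\abs{\chi(r)}\le C/(1+\abs r)$. By Jensen's inequality, $\chi(r)\ge1/(\pi r)$ for $r>1$. We have
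\begin{align*}
D_{a,b}(t)\Hil x&=\sum_{l=0}^{b-a}\Big(2^l\int x(r)\chi(2^l(t-r))\d r\Big)\psi_{a+l,t},\\
\Hil D_{a,b}(t)^*y&=2^{-a}\sum_{j=a}^b2^j(y|\psi_{j,t})\,\chi(2^{j-a}(\cdot-t)).
\end{align*}
If $t\in[0,1]$ and $x$ is supported in $[0,1]$, the coefficient in the first line is at most $C(l+1)\norm x_\infty$ in modulus. If $t\ge\frac12$ and $x=\1_{[0,t)}$, it equals $\int_0^{2^lt}\chi\ge(l+1)/C$.

Choose an even $N\ge\max_i2^{b_i+1}$. Let $t_k=(k-1)/N$ and $I_k=[t_k,t_{k+1})$. Let $X$ be the span of $\1_{I_1},\dots,\1_{I_N}$ in $L^2(\R)$, and let $Q$ be the orthogonal projection onto $X$, which averages over each $I_k$. Put $G_k=QD(t_k)\Hil|_X$. Since $\psi_{j,t_k}\ge\frac12$ on $I_k$ for all relevant $j$, there is an absolute constant $K\ge1$ with
\begin{gather}
\norm{G_kx}_\infty\le KL\norm x_\infty,\qquad\norm{G_k^*y}_\infty\le2^{-a_0}KL\norm y_\infty,\label{eq:Gup}\\
G_k\1_{[0,t_k)}\ge L/K\quad\text{on }I_k\text{ if }t_k\ge\tfrac12.\label{eq:Glow}
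\end{gather}
We choose $a_0$ so that $\delta:=2^{1-a_0}K^2L^2\le1/(2K^2)$.

Let $W=X\oplus X$, let $F_k$ consist of the pairs supported in $[t_k,1)$, and set
\[
\frb_k((x,y))=\norm x_{L^2}^2+\norm y_{L^2}^2-2(G_kx|y),\qquad v_k=(\1_{I_k},0).
\]
This is a system with $\alpha=\frac12$ and $M=\frac32$. Write $z_k=(x_k,y_k)$. We show by induction that
\[
\abs{x_k-1}\le\delta\quad\text{and}\quad\abs{y_k}\le2KL\quad\text{on }[0,t_{k+1}).
\]
For $k=0$ there is nothing to prove. The pair $(\xi,\eta)=\Pi_kz_{k-1}$ agrees with $z_{k-1}$ on $[0,t_k)$, and on $[t_k,1)$ it satisfies $\xi=G_k^*\eta$ and $\eta=G_k\xi$. By \eqref{eq:Gup},
\[
\norm\xi_\infty\le\max\{2,\,2^{-a_0}KL\norm\eta_\infty\},\qquad\norm\eta_\infty\le\max\{2KL,\,\tfrac\delta2\norm\eta_\infty\}.
\]
Hence $\norm\eta_\infty\le2KL$, and then $\norm{\xi-\1_{[0,t_k)}}_\infty\le\delta$. As $z_k=(\xi+\1_{I_k},\eta)$, the induction is complete. If $t_k\ge\frac12$, then \eqref{eq:Glow} shows in addition that on $I_k$
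\[
y_N=y_k=G_k\xi\ge L/K-KL\delta\ge L/(2K).
\]
So the gain is at least $L/(3K)$.

Apply Lemma~\ref{lem:real} to these systems. The operator of $\frb_k$ is $(x,y)\mapsto(x-G_k^*y,\,y-G_kx)$. Monotone changes of variable and averaging do not increase $[\cdot]_\Phi$. Hence \eqref{eq:Dvar} gives $[\A_L(\cdot)v]_\Phi\le C\kappa\norm v$ for the $L$th summand $\A_L$ of $\A$. These bounds are summable in $L$, so $\fra$ has strongly bounded $\Phi$-variation. Finally, each $\A_L$ is continuous and stays within $2^{-L}$ of the identity, so $\A$ is norm continuous.
\end{proof}

\section{Applications}
Let $\K=\C$, let $\Omega\subset\R^d$ be open, $H=L^2(\Omega)$, and let $V$ be a closed subspace of $H^1(\Omega)$ containing $H^1_0(\Omega)$. A coefficient $c\in L^\infty(\Omega;\C^{d\times d})$ is \emph{elliptic} with constants $\alpha,M>0$ if $\abs c\le M$ and $\Re(c\,\xi\cdot\bar\xi)\ge\alpha\abs\xi^2$ for all $\xi\in\C^d$. We put
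\[
\fra_c(v,w)=\int_\Omega c\nabla v\cdot\overline{\nabla w}+v\bar w
\]
and denote the associated operator in $H$ by $A_c$. From now on $c(t)$, $t\in[0,T]$, is elliptic with constants independent of $t$, and $\fra(t)=\fra_{c(t)}$. Set
\[
\nu_c(n):=\sup\Big\{\sum_{k=1}^n\big\|\,\abs{c(t_k)-c(t_{k-1})}\,\phi\big\|_{L^2}:\norm\phi_{L^2}\le1,\ t_0\le\dots\le t_n\Big\}.
\]
As in Lemma~\ref{lem:ubp}, we have $S(\nu_c)<\infty$ if \eqref{eq:cond} holds and $[c(\cdot)\phi]_\Phi<\infty$ for each $\phi\in L^2(\Omega)$. Clearly $\nu_\fra\le\nu_c$. So for Hermitian coefficients with $S(\nu_c)<\infty$, Theorems~\ref{thm:main} and~\ref{thm:pert} apply on every $\Omega$ and for every such $V$.

\subsection*{Coefficients of pointwise bounded variation}

\begin{proposition}\label{prop:pointwise}
Suppose that $c(\cdot,x)$ has total variation at most $K$ for almost every $x$. Suppose also that for some $\gamma>4$ and some non-decreasing $g\colon[0,T]\to[0,1]$
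\[
\norm{c(t)-c(s)}_\infty\le K\big(1+\abs{\log(g(t)-g(s))}\big)^{-\gamma}\qquad(s<t).
\]
Then $S(\nu_c)<\infty$.
\end{proposition}
\begin{proof}
Let $x_1,\dots,x_n$ be the summands in the definition of $\nu_c(n)$. For any set $F$ of indices, $\sum_{k\in F}x_k^2\le K\max_{k\in F}\norm{c(t_k)-c(t_{k-1})}_\infty$. At most $\sqrt n$ indices satisfy $g(t_k)-g(t_{k-1})>n^{-1/2}$. Applying the Cauchy--Schwarz inequality to these and to the others separately gives
\[
\nu_c(n)\le Kn^{1/4}+Kn^{1/2}(1+\tfrac12\log n)^{-\gamma/2}.
\]
Hence $S(\nu_c)\le\sum_j(j+1)2^{-j/2}\nu_c(2^j)<\infty$.
\end{proof}

For example, let $T=1$, let $\tau\colon\Omega\to[0,1]$ be measurable, and take the scalar coefficient
\[
c(t,x)=1+\omega(\abs{t-\tau(x)}),\qquad\omega(r)=(6+\abs{\log r})^{-5}.
\]
The proposition applies, because $\omega$ is increasing and concave on $[0,1]$. If $\tau$ is continuous with dense range, testing with functions of small support shows that $\norm{\A(t)-\A(s)}=\omega(\abs{t-s})$ for all $s,t$. So this form satisfies none of the earlier sufficient conditions listed in the introduction, on any subinterval.

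\subsection*{Complex coefficients}
We now assume the \emph{square root estimate}: for every elliptic $c$ we have $D(A_c^{1/2})=V$ and $\norm{A_c^{1/2}v}_H\simeq\norm v_V$, with constants depending only on $V$ and the ellipticity constants. This holds for $\Omega=\R^d$ \cite{AHLMT02}; for domains and mixed boundary conditions see \cite{AKM06}. It is also the input used in \cite{Fac17b}.

\begin{theorem}\label{thm:complex}
Assume the square root estimate and $S(\nu_c)<\infty$. Then all conclusions of Theorem~\ref{thm:main} hold for $\fra$, without any symmetry assumption.
\end{theorem}

We shall write $\A$ as a multiplicative perturbation of a symmetric form. The idea of exploiting holomorphic dependence on the coefficients is taken from \cite{Fac17b}. A Lipschitz bound does not control variation in the strong topology, so we need the following proposition.

Let $\Sigma$ be a $\sigma$-finite measure space. For a path $b\colon[0,T]\to L^\infty(\Sigma)$ of real functions, let $\nu_b$ be the modulus of the symmetric form $\int b(t)\phi\bar\psi$ on $L^2(\Sigma)$.

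\begin{proposition}\label{prop:holo}
Let $S(\nu_b)<\infty$ and $\rho>0$. Let $F$ be a bounded holomorphic map from the $\rho$-neighbourhood of $b([0,T])$ in $L^\infty(\Sigma)$ to $\L(V,V')$. Then the form $\frq(t,v,w)=\langle F(b(t))v,w\rangle$ satisfies $\nu_\frq\le C\nu_b$ for some $C$.
\end{proposition}
\begin{proof}
Identify $L^\infty(\Sigma)$ with $C(\Gamma)$ for a compact space $\Gamma$. We use the theorems of Grothendieck and Pietsch \cite[Theorem~3.5 and Corollary~2.15]{DJT95}: for every bounded operator $U$ from $C(\Gamma)$ into an $L^1$-space there is a probability measure $\mu$ on $\Gamma$ with $\norm{Ux}\le2\norm U\norm x_{L^2(\mu)}$. This applies to operators into $\ell^1_n(V')$, since Hilbert spaces embed isometrically into $L^1$.

By the Hahn--Banach theorem, the probability densities on $\Sigma$ are weak$^*$ dense in the probability measures on $\Gamma$. Hence the modulus of $b$ on $L^2(\mu)$ is at most its modulus on $L^2(\Sigma)$, on every time interval. In particular, for $U\colon L^\infty\to V'$ and $\Delta_k=b(t_k)-b(t_{k-1})$ with $t_0\le\dots\le t_n$,
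\begin{equation}\label{eq:one}
\sum_{k=1}^n\norm{U\Delta_k}\le2\norm U\,\nu_b(n).
\end{equation}

Put $\sigma=\rho/(412e)$ and apply Lemma~\ref{lem:local} to $b$. Let $J$ be one of the resulting open intervals. Fix $b_0\in b(J)$ and let $\tilde b=b-b_0$, so that $\norm{\tilde b}_\infty\le\sigma$ on $J$. We claim that for $s_1\le\dots\le s_n$ in $J$ and bounded operators $U_k\colon L^\infty\to V'$,
\begin{equation}\label{eq:diag}
\sum_k\norm{U_k\tilde b(s_k)}\le206\,\sigma\sup_{\norm x_\infty\le1}\sum_k\norm{U_kx}.
\end{equation}
Let the supremum be $1$. Choose $\mu$ with $\sum_k\norm{U_kx}\le2\norm x_{L^2(\mu)}$, and extend $U_k$ to $L^2(\mu)$. Choose unit vectors $h_k$ with $\norm{U_k\tilde b(s_k)}=(U_k\tilde b(s_k)|h_k)$, and put $w_k=\sum_{l\ge k}U_l^*h_l$. Then $\norm{\sum_l\theta_lU_l^*h_l}\le2$ whenever all $\abs{\theta_l}\le1$. Averaging over signs which are constant on blocks of indices gives $\tn w\le2$ in $L^2(\mu)$. By summation by parts, the left side of \eqref{eq:diag} equals
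\[
(\tilde b(s_1)|w_1)+\sum_{k\ge2}\big((b(s_k)-b(s_{k-1}))\1\,\big|\,w_k\big).
\]
Proposition~\ref{prop:young}, applied in $L^2(\mu)$, bounds this by $2\sigma+204\sigma$. This proves \eqref{eq:diag}.

Let $\norm v_V\le1$. By Cauchy's estimates and polarization, $F(b_0+x)v=\sum_mP_m(x,\dots,x)$ for $\norm x_\infty<\rho$, with symmetric $m$-linear maps of norm $\norm{P_m}\le(e/\rho)^m\sup\norm F$. Let $t_0\le\dots\le t_n$ lie in $J$. The $k$th increment of $P_m(\tilde b,\dots,\tilde b)$ is the sum over $i=0,\dots,m-1$ of
\[
P_m\big(\Delta_k,\underbrace{\tilde b(t_k),\dots,\tilde b(t_k)}_{i},\tilde b(t_{k-1}),\dots,\tilde b(t_{k-1})\big).
\]
By \eqref{eq:one}, $\sum_k\norm{P_m(\Delta_k,x_2,\dots,x_m)}\le2\norm{P_m}\nu_b(n)$ for all $x_2,\dots,x_m$ in the unit ball. Using \eqref{eq:diag}, we replace these arguments one after another by $\tilde b(t_k)$ or $\tilde b(t_{k-1})$, each time at the cost of a factor $206\sigma$. Thus
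\[
\sum_k\norm{(F(b(t_k))-F(b(t_{k-1})))v}\le\sum_{m\ge1}2m\norm{P_m}(206\sigma)^{m-1}\nu_b(n)\le C\nu_b(n).
\]
For arbitrary points in $[0,T]$, only a bounded number of non-zero increments do not lie inside one of the intervals $J$. Each is at most $2\sup\norm F$. This is at most $C\nu_b(1)\le C\nu_b(n)$, unless $b$ is constant, in which case there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
First fix an elliptic $c$ and write $A=A_c$. Let $(E_cx)(s)=e^{-sA}x$ and $(U_cv)(s)=Ae^{-sA}v$. By Theorem~\ref{thm:Lions} and holomorphy of inversion, $E_c\in\L(H,L^2(0,\infty;V))$ depends holomorphically on $c$. Moreover,
\begin{equation}\label{eq:lyap}
2\Re\int_0^\infty\fra_c(e^{-sA}x,e^{-sA}x)\d s=\norm x_H^2 .
\end{equation}
Together with the square root estimate this gives, for $v\in V$,
\[
\norm{U_cv}_{L^2(0,\infty;H)}\simeq\norm{E_cA^{1/2}v}_{L^2(0,\infty;V)}\simeq\norm{A^{1/2}v}_H\simeq\norm v_V,
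\]
uniformly for given ellipticity constants. For $\phi\in C_c^\infty(0,\infty;H)$, the function $(U_cv|\phi)=(E_cv|\phi')$ is holomorphic in $c$. By local boundedness and density, $U_c\in\L(V,L^2(0,\infty;H))$ is holomorphic in $c$.

The Lyapunov form $\frq_c(v,w):=2(U_cv|U_cw)$ is symmetric, bounded and coercive on $V$. Define $R_c\in\L(H)$ by
\[
(R_cx|y)_H=2\int_0^\infty\overline{\fra_c(e^{-sA}y,e^{-sA}x)}\d s .
\]
It depends continuously on $c$, and its norm is bounded in terms of the ellipticity constants. By \eqref{eq:lyap}, $\Re(R_cx|x)_H=\norm x_H^2$. So $B_c:=R_c^{-1}$ exists, $\norm{B_c}\le1$, and $\Re(B_cy|y)_H\ge\norm{R_c}^{-2}\norm y_H^2$. For $v\in D(A)$ and $w\in V$ we have $\frq_c(v,w)=(R_cAv|w)_H$. Hence the operator $Q_c$ of $\frq_c$ in $H$ extends $R_cA$. Since $R_cA$ is surjective and $Q_c$ is injective, they are equal. Thus $D(A_c)=D(Q_c)$ and $A_c=B_cQ_c$.

Now let $b(t)$ be the pair of entrywise real and imaginary parts of $c(t)$. We regard it as an element of $L^\infty(\Sigma)$, where $\Sigma$ consists of $2d^2$ copies of $\Omega$. Then $\nu_b\le2d^2\nu_c$. The formula
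\[
\langle F(x,y)v,w\rangle=2(U_{x+iy}v\,|\,U_{\bar x+i\bar y}w)
\]
defines a bounded holomorphic map on the $\rho$-neighbourhood of $b([0,T])$ if $\rho$ is small. By Proposition~\ref{prop:holo}, the form $\frq(t)=\frq_{c(t)}$ satisfies $S_\frq<\infty$. By Lemma~\ref{lem:local}, $c$ has only countably many discontinuities in $L^\infty$, so $B(t)=B_{c(t)}$ is measurable. Since $A_{c(t)}=B(t)Q_{c(t)}$, we have $\MR_\fra(H)=\MR_\frq(H)$ with equivalent norms. Theorems~\ref{thm:main} and~\ref{thm:pert}, applied to $\frq$, now give all assertions.
\end{proof}

\end{document}
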